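\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Adaptive Canonical Phase Measurements in the Presence of Photon Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest Holevo variance for a completely unknown phase when at most $N$ photons enter a lossy phase shifter, allowing entanglement, multiple passes and any number of rounds of quantum feedback. The problem reduces exactly to choosing when to stop tossing a biased coin, which is a convex program with $O(N^2)$ variables. For a weak loss $L$, the first three lost photons can be compensated, and the relative excess over the Heisenberg limit is of order $(NL)^4$. In a single pass it is at least of order $NL$. For a fixed loss we find the exact second-order term in $N$, which is asymptotically smaller than that of any single-pass input state.
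\end{abstract}

\maketitle

\section{Introduction}

The number of photons that pass through a phase shifter limits how well its phase can be measured. If nothing is known in advance about the phase $\phi$, an estimate $\varphi$ is judged by its sharpness $S$ and its Holevo variance $V$~\cite{holevo},
\begin{equation}
S=|\langle e^{i(\varphi-\phi)}\rangle|,\qquad V=S^{-2}-1,
\end{equation}
where the average includes a uniform average over $\phi$. For a state $\sum_n\sqrt{p(n)}\,e^{in\phi}\ket{n}$ the best measurement is the canonical one~\cite{holevo,sanders},
\begin{equation}
\hat F(\varphi)\,d\varphi=\frac{d\varphi}{2\pi}\sum_{n,n'}e^{i(n-n')\varphi}\ket{n}\bra{n'},
\label{povm}
\end{equation}
which gives $S=\sum_n\sqrt{p(n)p(n+1)}$. With at most $M$ photons and no loss, the best state is the sine state~\cite{summy,berry},
\begin{equation}
p_M(n)=\frac{2}{M+2}\sin^2\frac{\pi(n+1)}{M+2},\qquad 0\le n\le M,
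\label{sine}
\end{equation}
with $p_M=0$ elsewhere. Its sharpness is $\cos[\pi/(M+2)]$, so it reaches the Heisenberg limit $V\simeq\pi^2/M^2$. Van Dam {\it et al.}~\cite{vandam} showed that without loss no adaptive circuit does better.

Chiruvelli and Lee~\cite{cl} placed a beam splitter of reflectivity $L$ in front of the phase shifter and found that the variance of the sine state then diverges at large photon number $N$. Their measurement acts on the $N$-photon sector, so events with a lost photon add nothing to the sharpness. We keep their model of loss, take $0<L<1$, and write
\begin{equation}
\eta=1-L,\qquad \kappa=\eta/L,\qquad \gamma=NL .
\end{equation}
Ko{\l}ody\'nski and Demkowicz-Dobrza\'nski~\cite{kdd} optimized both the input state and the measurement for a single pass. They reduced the problem to a tridiagonal eigenvalue problem and proved $V\ge1/(4\kappa N)+O(N^{-2})$. Knysh {\it et al.}~\cite{ksd,kcd} bounded the quantum Fisher information by $4\kappa N$. In a continuum approximation they found that the best input state approaches this bound with a relative correction of order $N^{-1/3}$.

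One can also let the photons sent later depend on what happened to earlier ones. For the Fisher information, such feedback does not improve the leading term at large $N$~\cite{ddm,kurdzialek}. Chain interferometers and cavities attain the value $4\kappa$ per incident photon when the phase is already nearly known~\cite{koppell}, and uniform multi-pass schemes attain a fixed fraction of it~\cite{koppell,wildfeuer}. In Bayesian estimation, adaptive strategies can be optimized by semidefinite programs, which show an advantage over parallel strategies for a few uses of a noisy channel~\cite{zhou,andre}. The size of these programs grows exponentially with the number of uses. As far as we know, the adaptive optimum for a completely unknown phase under loss has not been found.

In this paper we find it. Let $V_N$ be the infimum of $V$ over all strategies that send at most $N$ photons into the lossy arm, and let $V_N^{(1)}$ be the minimum for a single pass. Equation~(\ref{main}) below gives $V_N$ exactly, for every $N$ and $L$. From it we obtain, for small $\gamma$ and large $N$,
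\begin{equation}
\pi^2+c\gamma^4-O(N^{-1})\le N^2V_N\le\pi^2+3\gamma^4+O(N^{-1}),
\label{weak}
\end{equation}
where $c>0$ and the implied constants are absolute. A single pass has $N^2V_N^{(1)}\ge\pi^2+\gamma/4-O(N^{-1})$. For fixed $L$ and $N\to\infty$ we obtain
\begin{equation}
V_N=\frac{1}{4\kappa N}\left[1+\sqrt{\frac{\kappa\ln N}{N}}+O(N^{-1/2})\right],
\label{large}
\end{equation}
while the relative correction for a single pass is at least of order $N^{-1/3}$.

Section~\ref{strategies} bounds the sharpness of an arbitrary strategy, and Section~\ref{stopping} shows that the bound can be reached. Sections~\ref{secweak} and~\ref{seclarge} derive Eqs.~(\ref{weak}) and~(\ref{large}). Section~\ref{discussion} discusses the results and their assumptions.

\section{Adaptive strategies in presence of photon loss}
\label{strategies}

A strategy consists of a finite number of rounds followed by a measurement. In each round a mode $a$ passes through the beam splitter and the phase shifter,
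\begin{equation}
\ket{k}_a\mapsto\sum_{n+l=k}\sqrt{b(n,l)}\,e^{in\phi}\ket{n}_a\ket{l}_c,
\qquad b(n,l)=\binom{n+l}{l}\eta^nL^l .
\end{equation}
Here $c$ is a fresh loss mode that is never accessible again. Before each round, an arbitrary isometry acts on mode $a$ and on a lossless memory, which includes the reference arm. Intermediate measurements and mixed states are covered by purification.

The strategy has {\it budget} $N$ if nondestructive photon counts of mode $a$, made before every round, would sum to at most $N$ with certainty. Thus a photon that passes twice is counted twice, and vacuum costs nothing. A single pass is a strategy with one round.

At any stage, expand the pure state of the apparatus and all the loss modes as
\begin{equation}
\ket{\Psi(\phi)}=\sum_{n,l\ge0}e^{in\phi}\ket{\Psi_{n,l}},\qquad P(n,l)=\|\Psi_{n,l}\|^2 .
\end{equation}
The vector $\ket{\Psi_{n,l}}$ is independent of $\phi$ and has exactly $l$ photons in the loss modes. Initially only $\ket{\Psi_{0,0}}$ is nonzero. The isometries between rounds leave $P$ unchanged. A round gives
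\begin{equation}
\ket{\Psi'_{n,l}}=\sum_{i,j\ge0}\sqrt{b(i,j)}\,\ket{i}_a\ket{j}_c\;{}_a\langle i+j|\Psi_{n-i,l-j}\rangle .
\end{equation}
Terms with different $(i,j)$ are orthogonal, and therefore
\begin{equation}
P'(n,l)=\sum_{i,j\ge0}b(i,j)\,\big\|{}_a\langle i+j|\Psi_{n-i,l-j}\rangle\big\|^2 .
\label{update}
\end{equation}
The same calculation applies if a round sends several modes at once, with $i+j$ their total photon number.

Equation~(\ref{update}) describes a classical walk. In one step the walk moves from $(n,l)$ to $(n+1,l)$ with probability $\eta$, and to $(n,l+1)$ with probability $L$. In one round, a walker at $(n,l)$ chooses $k$ with probability $\|{}_a\langle k|\Psi_{n,l}\rangle\|^2/P(n,l)$ and takes $k$ steps. The final $P$ is thus the distribution of this walk, started at $(0,0)$, at a randomized stopping time $\tau=n+l$.

The mean $\E\tau$ is the total mean photon number sent, averaged over $\phi$. With budget $N$, every history of photon counts with sum above $N$ has zero amplitude. Since $\ket{\Psi_{n,l}}$ is built from histories with sum $n+l$, we then have $\tau\le N$.

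Finally, let $\hat M(d\varphi)$ be the measurement and put $\hat A=\int e^{i\varphi}\hat M(d\varphi)$. This operator has norm at most one and does not act on the loss modes. Averaging over $\phi$ gives
\begin{equation}
S=\Big|\sum_{n,l}\bra{\Psi_{n,l}}\hat A\ket{\Psi_{n+1,l}}\Big|
\le S(P)\equiv\sum_{n,l}\sqrt{P(n,l)P(n+1,l)} .
\label{upper}
\end{equation}

\section{Stopping rule description}
\label{stopping}

Let $G(n,l)$ be the probability that the walk visits $(n,l)$ and takes another step. Conservation of probability reads
\begin{equation}
P(n,l)+G(n,l)=\delta_{n0}\delta_{l0}+\eta\,G(n-1,l)+L\,G(n,l-1),
\label{flow}
\end{equation}
where $G=0$ for negative arguments. Conversely, take any $P,G\ge0$ satisfying Eq.~(\ref{flow}) with $G=0$ for $n+l\ge N$. By induction on $n+l$, they are produced by the rule that continues from $(n,l)$ with probability $q=G/(G+P)$.

We now show that every such rule can be realized with a sharpness arbitrarily close to $S(P)$. The difficulty is that the loss modes record when each photon was lost, and these times reveal how many photons had survived. We remove this information by starting at a superposition of times. A similar spreading over a long time is used in quantum query algorithms~\cite{belovs}, and long coherence times play a related role in Ref.~\cite{koppell}.

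Divide the rounds into $N+1$ blocks, and number the rounds of each block $0,\dots,T+N$. Block $j$ has its own clock, prepared in the state $\sum_df(d)\ket{d}$ with $f=\sqrt{p_T}$. The memory also holds a record $\omega$ of the walk so far. If the walk has not stopped, block $j$ performs one step per round, beginning at the round $d_j$ shown by its clock. In a step, with amplitude $\sqrt{1-q}$, the apparatus appends ``stop'' to $\omega$. With amplitude $\sqrt q$ it sends one photon, appends ``survived'' or ``lost'' according to the returning photon number, and empties mode $a$. After a loss it waits for the next block. In all other rounds it sends vacuum.

These operations are performed coherently. They are isometries, because the record and the clocks determine the round in which each entry was written. The budget is $N$.

Suppose the complete record $\omega$ has $l$ losses, and $k_j$ photons survive in block $j$. For $j\le l$, the loss in that block occurs in round $u=d_j+k_j$. At the end we shift clock $j$ by $k_j$ for each $j\le l$, controlled on $\omega$. The total state becomes
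\begin{equation}
\sum_\omega\sqrt{\Pr(\omega)}\,e^{in(\omega)\phi}\ket{\omega}\ket{C_\omega},\qquad
\ket{C_\omega}=\bigotimes_{j=1}^{l}\sum_uf(u-k_j)\ket{u}\ket{1_{j,u}}_c .
\end{equation}
Here $\ket{1_{j,u}}_c$ is a photon lost in round $u$ of block $j$. We have omitted the remaining clocks and loss modes, whose state depends only on $l$.

Write $\Delta g(n)=g(n)-g(n-1)$. Since $\|\Delta f\|\le\pi/T$, the shifts of $f$ by $k$ and $k'$ have overlap at least $1-\pi^2(k-k')^2/(2T^2)$. These overlaps lie in $[0,1]$, and $\sum_j(k_j-k_j')^2\le2N^2$. Any two records with the same $l$ therefore satisfy
\begin{equation}
\langle C_\omega|C_{\omega'}\rangle\ge1-\pi^2N^2/T^2 .
\label{overlap}
\end{equation}

Now measure $l$, and perform the canonical measurement~(\ref{povm}) on the orthonormal states
\begin{equation}
\ket{n;l}=P(n,l)^{-1/2}\sum_{\omega\text{ ending at }(n,l)}\sqrt{\Pr(\omega)}\,\ket{\omega},\qquad P(n,l)>0 .
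\end{equation}
On their orthogonal complement, guess at random. Each term of $S(P)$ is then multiplied by an average of the overlaps in Eq.~(\ref{overlap}), so that
\begin{equation}
S\ge(1-\pi^2N^2/T^2)\,S(P).
\label{reach}
\end{equation}
Letting $T\to\infty$ and using Eq.~(\ref{upper}), we arrive at the exact solution,
\begin{equation}
\boxed{\;V_N=S_N^{-2}-1,\qquad S_N=\max_{P,G}\sum_{n,l}\sqrt{P(n,l)P(n+1,l)}\;}
\label{main}
\end{equation}
where the maximum is over $P,G\ge0$ obeying Eq.~(\ref{flow}) with $G=0$ for $n+l\ge N$. This is the maximum of a concave function over a polytope with $N(N+1)/2$ coordinates $G(n,l)$.

In what follows it is convenient to work with
\begin{equation}
\D=2[1-S(P)]=\sum_l\D_l,\qquad \D_l=\sum_{n\in\mathbb Z}[\Delta\psi_l(n)]^2,\qquad \psi_l(n)=\sqrt{P(n,l)} .
\end{equation}
The corresponding variance obeys $\D\le V=\D+O(\D^2)$ for small $\D$. We write $m_l=\sum_nP(n,l)$ and $t=n+l$. As in Ref.~\cite{ksd}, we also use the variable
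\begin{equation}
X=n-\kappa l=t-l/L,\qquad\text{for which}\qquad\frac{b(n-1,l)}{b(n,l)}=1+\frac{X}{\kappa t} .
\label{ratio}
\end{equation}
Its value $X_t$ after $t$ steps is a sum of independent increments with mean zero, variance $\kappa$ and third moment $\kappa(1-\kappa)$.

For comparison, a single pass corresponds to a time $\tau$ that is independent of the walk. If $w_k=\Pr(\tau=k)$, Eq.~(\ref{ratio}) gives the expression of Ref.~\cite{kdd},
\begin{equation}
S(P)=\sum_{k=1}^NB_k\sqrt{w_{k-1}w_k},\qquad B_k=\E\sqrt{1+X_k/(\kappa k)}<1 .
\label{single}
\end{equation}
For $y\ge-1$ we have $1+y/2-y^2/2\le\sqrt{1+y}\le1+y/2-y^2/8+y^3/16$, and hence
\begin{equation}
\frac{1}{8\kappa k}-\frac{1-\kappa}{16\kappa^2k^2}\le1-B_k\le\frac{1}{2\kappa k} .
\label{Bk}
\end{equation}

\section{Phase estimate in presence of weak loss}
\label{secweak}

For $L\le1/2$, Eqs.~(\ref{single}) and~(\ref{Bk}) bound the single-pass sharpness by $[1-1/(8\kappa N)]\cos[\pi/(N+2)]$. This is essentially the bound of Ref.~\cite{kdd}, and it gives
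\begin{equation}
N^2V_N^{(1)}\ge\pi^2+\gamma/4-O(N^{-1}).
\end{equation}
We will remove the terms of order $\gamma$, $\gamma^2$ and $\gamma^3$ by a rule that ends in exactly the sine state whenever at most three photons are lost.

\subsection{Compensating three losses}

Let $N\ge4$, $M=N-3$, $K=M+2$, $\theta=\pi/K$ and $p=p_M$. Write $\nabla g(n)=g(n)-\eta g(n-1)$. Define sequences $G_0,\dots,G_3$, vanishing for $n<0$, by
\begin{equation}
\nabla G_0=\delta_{n0}-m_0p,\qquad\nabla G_l=LG_{l-1}-m_lp\quad(l=1,2,3).
\label{rec}
\end{equation}
Each $m_l$ is fixed by requiring $G_l(M)=0$, so that $G_l$ is supported on $0,\dots,M-1$. Then
\begin{equation}
P(n,l)=m_lp(n)\quad(l\le3),\qquad P(n,4)=LG_3(n)
\label{rule}
\end{equation}
solves Eq.~(\ref{flow}) and is supported on $n+l\le N$. To have a stopping rule we must show that $m_l>0$ and $G_l\ge0$.

Note that $\eta^{-n}\nabla g=\Delta(\eta^{-n}g)$. Thus $m_0=1/\sum_n\eta^{-n}p(n)$, and $G_0(n)=m_0\sum_{k>n}\eta^{n-k}p(k)$ is positive for $0\le n<M$. Take $1\le l\le3$ and suppose that $m_0,\dots,m_{l-1}$ are positive and that $G_{l-1}$ is nonnegative and nonzero. Then
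\begin{equation}
m_l=L\frac{\sum_n\eta^{-n}G_{l-1}(n)}{\sum_n\eta^{-n}p(n)}>0,\qquad G_l(M-1)=\frac{m_lp(M)}{\eta}>0 .
\end{equation}

We exclude negative entries of $G_l$ by counting sign changes, a standard method~\cite{karlin}. For a nonzero sequence $g$ of finite support, $\eta^{-n}g$ starts and ends at zero, so $\nabla g$ has at least one more sign change than $g$. If $G_l$ had a negative entry, then
\begin{equation}
v\equiv\nabla^{l+1}G_l=L^l\delta_{n0}-\sum_{j=0}^lm_jL^{l-j}\nabla^jp
\end{equation}
would have at least $l+2$ sign changes. The sequence $v$ is supported on $0,\dots,K-2+l$, and its last entry is $(-\eta)^{l+1}G_l(M-1)$. It would therefore contain $l+3$ entries of alternating sign, ending with the sign $(-1)^{l+1}$.

For $n\ge1$ write $v(n)=-\sum_{i=0}^3\alpha_ip(n-i)$. Here $\alpha_0>0$, $\alpha_3\le0$, and $\alpha_i=0$ for $i>l$.

If $l=1$, three of the four alternating entries lie in $1,\dots,K-1$. On this range $p(n)/p(n-1)=(\cos\theta+\sin\theta\cot n\theta)^2$ is decreasing. So $v$ changes sign there at most once, which is a contradiction.

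If $l=2$, drop the first of the five alternating entries. If $l=3$, drop the first and the last of the six. In both cases $v$ has the signs $(+,-,+,-)$ at points $1\le n_1<n_2<n_3<n_4\le K$. Let $\bar p(n)=(2/K)\sin^2[(n+1)\theta]$ for all real $n$, and let $\bar v(n)=-\sum_i\alpha_i\bar p(n-i)$. Since $p=\bar p$ on $-1,\dots,K-1$, we have $v=\bar v$ on $2,\dots,K-1$. At the two ends,
\begin{equation}
v(1)=\bar v(1)+\alpha_3\bar p(-2)\le\bar v(1),\qquad v(K)=\bar v(K)+\alpha_0\bar p(K)\ge\bar v(K).
\end{equation}
Thus $\bar v$ also has the signs $(+,-,+,-)$ at these points, and it is positive again at $n_1+K$. But $\bar v$ is a constant plus a sinusoid of period $K$, which cannot change sign four times in one period. Hence $G_l\ge0$, and Eq.~(\ref{rule}) is a valid stopping rule for every $N\ge4$ and every $L$.

To bound the cost of the branch $l=4$ we use a discrete form of Glaeser's inequality~\cite{glaeser}. For any nonnegative sequence $g$ on $\mathbb Z$ and any $B\ge0$,
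\begin{equation}
\Delta^2g\le B\ \text{everywhere}\quad\Longrightarrow\quad(\Delta\sqrt g)^2\le B\ \text{everywhere}.
\label{glaeser}
\end{equation}
By reflection it suffices to treat $\delta=\sqrt{g(n+1)}-\sqrt{g(n)}>0$. Put $x=\sqrt{g(n)}/\delta$. For $k\ge1$,
\begin{equation}
0\le g(n-k)\le g(n)-k\,\Delta g(n+1)+\tfrac12Bk(k+1)=\delta^2[(k-x)^2-k(k+1)]+\tfrac12Bk(k+1).
\end{equation}
The choice $k=\lfloor x\rfloor+1$ has $(k-x)^2\le1\le k(k+1)/2$, which gives $\delta^2\le B$.

For any rule with budget $N$, both $G(n,l)$ and $m_l$ are at most the probability of $l$ or more losses in $N$ steps. This is at most $\gamma^l/l!$. Equation~(\ref{rec}) reads $\Delta G_l(n)=LG_{l-1}(n)-LG_l(n-1)-m_lp(n)$. With $p\le2/K$ and $L\le\gamma/K$, it gives
\begin{equation}
\Delta G_2\le\frac{\gamma^2}{K},\qquad-\Delta G_3\le\frac{\gamma^3(\gamma+2)}{6K}.
\end{equation}
Using also $|\Delta p|\le2\pi/K^2$, we find for $\gamma\le1$
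\begin{equation}
\Delta^2G_3(n)=L\Delta G_2(n)-L\Delta G_3(n-1)-m_3\Delta p(n)
\le\frac{\gamma^3}{K^2}\Big[1+\frac{\gamma(\gamma+2)}{6}+\frac{\pi}{3}\Big]\le\frac{3\gamma^3}{K^2}.
\end{equation}
The sum $\D_4$ has fewer than $K$ nonzero terms, so Eq.~(\ref{glaeser}) gives $\D_4\le3\gamma^4/K^2$. The other branches have $\D_l=2m_l(1-\cos\theta)\le m_l\pi^2/K^2$. Altogether
\begin{equation}
\D\le\frac{\pi^2+3\gamma^4}{(N-1)^2}\qquad(\gamma\le1),
\end{equation}
which proves the upper bound in Eq.~(\ref{weak}).

\subsection{The fourth loss}

No strategy removes the term of order $\gamma^4$. Take any rule with budget $N$, and now let $p=p_N$. On sequences supported in $0,\dots,N$, the form $\sum(\Delta\psi)^2$ has eigenvalues $e_j=4\sin^2[j\pi/(2N+4)]$, and its lowest eigenvector is $\sqrt p$. Therefore
\begin{equation}
\D\ge e_1+(e_2-e_1)\sum_l\beta_l,\qquad\beta_l=m_l-\langle\sqrt p,\psi_l\rangle^2 .
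\label{gap}
\end{equation}
Suppose that $\gamma\le1$ and $\sum_l\beta_l\le\epsilon^2\gamma^4$. The Cauchy--Schwarz inequality and $m_l\le\gamma^l$ give
\begin{equation}
\sum_n|P(n,l)-m_lp(n)|\le2\sqrt{m_l\beta_l}\le2\epsilon\gamma^l\qquad(l\le4).
\label{close}
\end{equation}

For every $z$, the quantity $z^l[(1-Lz)/\eta]^n$ is a martingale of the walk, so its mean at the bounded time $\tau$ is one. The coefficient of $z^j$ in this identity is
\begin{equation}
\sum_{l\le j}\sum_nP(n,l)\,\eta^{-n}\binom{n}{j-l}(-L)^{j-l}=\delta_{j0} .
\end{equation}
For $i\le4$ and $n\le N$ we have $\eta^{-n}\binom niL^i=\gamma^i[(n/N)^i/i!+O(\gamma+N^{-1})]$. Put $\epsilon'=\epsilon+\gamma+N^{-1}$. Dividing by $\gamma^j$ and using Eq.~(\ref{close}), we get for $j\le4$
\begin{equation}
\sum_{l\le j}\frac{m_l}{\gamma^l}\,\mu_{j-l}=\delta_{j0}+O(\epsilon'),\qquad
\mu_i=\int_0^1\frac{(-x)^i}{i!}\,2\sin^2(\pi x)\,dx .
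\end{equation}
This system is triangular with $\mu_0=1$. Up to $O(\epsilon')$, the numbers $m_l/\gamma^l$ are thus the Taylor coefficients of
\begin{equation}
\Big(\sum_i\mu_iz^i\Big)^{-1}=\frac{z}{1-e^{-z}}\Big(1+\frac{z^2}{4\pi^2}\Big).
\end{equation}
The coefficient of $z^4$ is $h=1/(48\pi^2)-1/720$, which is positive because $\pi^2<15$.

Consider the probability of stopping with $l=4$ and $n\le\delta N$. Equation~(\ref{close}) bounds it from below. It is bounded from above by the probability of at least four losses within $\delta N+4$ steps. Dividing both bounds by $\gamma^4$, we obtain
\begin{equation}
h\int_0^\delta2\sin^2(\pi x)\,dx\le\frac{\delta^4}{24}+O(\epsilon').
\end{equation}
The left side is of order $\delta^3$. Fix $\delta$ so small that it exceeds $\delta^4/24$. The inequality then fails once $\epsilon$, $\gamma$ and $1/N$ are below an absolute constant. So for a fixed small $\epsilon$ we must have $\sum_l\beta_l>\epsilon^2\gamma^4$. Since $N^2e_1=\pi^2-O(N^{-1})$ and $N^2(e_2-e_1)\to3\pi^2$, Eq.~(\ref{gap}) proves the lower bound in Eq.~(\ref{weak}).

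\section{Phase estimate for large photon number}
\label{seclarge}

In this Section $L$ is fixed, and implied constants may depend on it.

\subsection{A bound on the mean photon number}

We first require only $\E\tau\le\bar N$, and call the optimal variance $\bar V$. Wald's identity gives $\E X_\tau^2=\kappa\E\tau$. Following the proof of the number--phase uncertainty relation~\cite{holevo}, we sum by parts,
\begin{equation}
S(P)=\sum_{n,l}X\,\psi_l(n)[\psi_l(n-1)-\psi_l(n+1)].
\end{equation}
The Cauchy--Schwarz inequality gives $\sum[\psi_l(n-1)+\psi_l(n+1)]^2\ge4S(P)^2$, and so $\sum[\psi_l(n-1)-\psi_l(n+1)]^2\le4[1-S(P)^2]$. Applying it once more gives $S(P)^2\le4\kappa\bar N[1-S(P)^2]$, that is, $\bar V\ge1/(4\kappa\bar N)$.

To approach this bound we stop at the $r$th loss, which is Haldane's inverse sampling~\cite{haldane}. Then $\E\tau=r/L$, and $n$ has the distribution $\nu(n)=\binom{n+r-1}{n}\eta^nL^r$. With $y=L(X+\kappa)/(r-1)\ge-\eta$,
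\begin{equation}
\frac{\nu(n-1)}{\nu(n)}=1+\frac{X+\kappa}{\kappa(t-1)}=1+\frac{y}{\kappa(1+y)} .
\label{nuratio}
\end{equation}
The quantity $\D$ is the mean of $[1-\sqrt{\nu(n-1)/\nu(n)}]^2$. As a function of $y$ this is bounded on $[-\eta,\infty)$ and smooth at zero. It therefore equals $y^2/(4\kappa^2)+\text{const}\times y^3+O(y^4)$ on the whole range. Here $X$ is a sum of $r$ independent centered geometric variables, so $\E y^2=\kappa L/r+O(r^{-2})$, while $\E y^3$ and $\E y^4$ are $O(r^{-2})$. Hence
\begin{equation}
\sum_n(\Delta\sqrt\nu)^2=\frac{L}{4\kappa r}+O(r^{-2}).
\label{nb}
\end{equation}
Since $S(P)$ is continuous in total variation, we can truncate this rule at an arbitrarily late time and realize it as in Section~\ref{stopping}. Taking $r=\lfloor L\bar N\rfloor$, we conclude that
\begin{equation}
\frac{1}{4\kappa\bar N}\le\bar V\le\frac{1}{4\kappa\bar N}+O(\bar N^{-2}).
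\label{mean}
\end{equation}

\subsection{A strict budget}

With budget $N$, inverse sampling needs a safety margin and a smooth deadline. Put
\begin{equation}
\sigma=\sqrt{\kappa N},\qquad W=\lceil\sqrt N\rceil,\qquad s=\sqrt{\ln N}+1,\qquad r=\lfloor L(N-W-s\sigma)\rfloor .
\end{equation}
Draw a deadline $Z$ with distribution $\zeta(t)=p_{W-1}(N-t)$, so that $N-W<Z\le N$. Stop at the $r$th loss or at step $Z$, whichever comes first. With $\bar\zeta(t)=\Pr(Z\ge t)$,
\begin{equation}
P(n,r)=\nu(n)\bar\zeta(t),\qquad P(n,l)=b(n,l)\zeta(t)\quad(l<r).
\end{equation}
Equation~(\ref{sine}) gives $\zeta=O(W^{-1})$, $\Delta\zeta=O(W^{-2})$ and $(\Delta\sqrt\zeta)^2=O(W^{-3})$. Equation~(\ref{glaeser}) then gives $(\Delta\sqrt{\bar\zeta})^2=O(W^{-2})$.

Bernstein's inequality~\cite{blm} states here that $\Pr(\pm X_t\ge x)\le\exp\{-x^2/[2\kappa t+\frac23\max(1,\kappa)x]\}$. For $t\le N+1$ and $x=O(\sigma\sqrt{\ln N})$ this is $O(e^{-x^2/2\sigma^2})$. Let $\mathcal A$ be the event that the first $N-W$ steps contain fewer than $r$ losses. It implies $X_{N-W}>s\sigma$, so
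\begin{equation}
\Pr(\mathcal A)=O\big(N^{-1/2}e^{-\sqrt{\ln N}}\big).
\label{tail}
\end{equation}
We bound the increments of a product of nonnegative sequences, where $g(n)>0$, by
\begin{equation}
[\Delta\sqrt{g\tilde g}\,(n)]^2\le2g(n)\Big\{[\Delta\sqrt{\tilde g}\,(n)]^2+\tilde g(n-1)\Big[1-\frac{g(n-1)}{g(n)}\Big]^2\Big\}.
\label{product}
\end{equation}

In the branch $l=r$, the terms with $t\le N-W$ are terms of the sum~(\ref{nb}). The remaining terms have $N-W<t\le N+1$, where $X=O(s\sigma)$, and their total $\nu$-probability is at most $\Pr(\mathcal A)$. By Eqs.~(\ref{nuratio}) and~(\ref{product}) they sum to $O(\Pr(\mathcal A)\ln N/N)$.

In the branches $l<r$, only $N-W<t\le N+1$ contributes, and having $l<r$ at such a step implies $\mathcal A$. By Eqs.~(\ref{ratio}) and~(\ref{product}), the sum over $l<r$ at fixed $t$ is
\begin{equation}
O\big(W^{-3}\Pr(\mathcal A)+W^{-1}N^{-2}\,\E[X_t^2;\mathcal A]\big).
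\end{equation}
Splitting at $|X_t|=3\sigma\sqrt{\ln N}$ and using $|X_t|=O(N)$ gives $\E[X_t^2;\mathcal A]=O(\Pr(\mathcal A)N\ln N+N^{-2})$. The $W+1$ values of $t$ therefore contribute $O(\Pr(\mathcal A)\ln N/N+N^{-4})$.

By Eq.~(\ref{tail}) all these extra terms are $o(N^{-3/2})$. Since $r/L=N-\sigma\sqrt{\ln N}+O(\sqrt N)$, Eq.~(\ref{nb}) yields
\begin{equation}
4\kappa N\D\le1+\sqrt{\kappa\ln N/N}+O(N^{-1/2}).
\label{ub}
\end{equation}

We next show that every strategy must pay for such a margin. Take any rule with budget $N$. In the branch $l$ we have $X\le d_l\equiv N-l/L$. Let $\chi_l(x)$ be the piecewise linear function with values $\psi_l(n)$ at $x=n-\kappa l$. It vanishes for $x\ge d_l+1$, and
\begin{equation}
\int\chi_l'^2=\D_l,\qquad\int\chi_l^2=m_l-\frac{\D_l}{6},\qquad\int x^2\chi_l^2\le\sum_nP(n,l)\Big(X^2+\frac16\Big).
\label{interp}
\end{equation}
The last bound holds because $\chi_l^2$ lies below the linear interpolation of $\psi_l^2$.

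Put $\xi=1/(2\sigma^2)$. The oscillator $-d^2/dx^2+\xi^2x^2$ has eigenvalues $\xi,3\xi,\dots$, and the square of its ground state is the centered normal density of variance $\sigma^2$. Let $Q$ be the upper tail of the standard normal distribution, and let $Q_l=Q[(d_l+1)/\sigma]$. Because of its support, $\chi_l$ has squared overlap at most $(1-Q_l)\int\chi_l^2$ with the ground state. Thus
\begin{equation}
\int(\chi_l'^2+\xi^2x^2\chi_l^2)\ge\xi(1+2Q_l)\int\chi_l^2 .
\end{equation}
Inserting Eq.~(\ref{interp}), summing over $l$, and using $Q_l\le1$ and $\E X_\tau^2=\kappa\E\tau$, we find
\begin{equation}
\Big(1+\frac\xi2\Big)4\kappa N\D\ge1+\frac{\E(N-\tau)}{N}+4\sum_lm_lQ_l-\frac\xi3 .
\label{tradeoff}
\end{equation}
The second term on the right is the cost of unused photons. The third is the cost of stopping too close to the end of the budget.

Let $s'=\sqrt{\ln N}-1$, and let $\rho$ be the probability of stopping with $d_l<s'\sigma$. We have $N-\tau=d_l-X_\tau\ge0$ and $\E|X_\tau|\le\sigma$. Therefore
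\begin{equation}
\E(N-\tau)\ge(1-\rho)s'\sigma-\sigma,\qquad\sum_lm_lQ_l\ge\rho\,Q(s'+1/\sigma).
\end{equation}
The tail $Q(s'+1/\sigma)$ is of order $N^{-1/2}e^{\sqrt{\ln N}}/\sqrt{\ln N}$, which exceeds $s'\sigma/N$ for large $N$. Whatever the value of $\rho$, the right side of Eq.~(\ref{tradeoff}) is then at least $1+(s'-1)\sigma/N-\xi/3$. Hence
\begin{equation}
4\kappa N\D\ge1+(\sqrt{\ln N}-2)\sqrt{\kappa/N}-O(N^{-1}).
\end{equation}
Together with Eq.~(\ref{ub}), this proves Eq.~(\ref{large}).

\subsection{Comparison with a single pass}

It remains to show that a single pass falls short by at least the order $N^{-1/3}$ found for the Fisher information in Ref.~\cite{ksd}. With $B_0=0$, Eq.~(\ref{single}) becomes
\begin{equation}
\D=\sum_{k=0}^{N+1}\big[B_k(\sqrt{w_k}-\sqrt{w_{k-1}})^2+(1-B_k)(w_k+w_{k-1})\big].
\end{equation}
Let $J=\lceil N^{2/3}\rceil$ and take $N$ large. By Eq.~(\ref{Bk}) and $B_k<1$, we have $1-B_k\ge1/(8\kappa N)-O(N^{-2})$ for all $k\le N+1$. For $k\le N-J+1$ we have the stronger bound $1-B_k\ge1/(8\kappa N)+c_1N^{-4/3}$, with $c_1>0$. For $k>N-J$ we have $B_k\ge1/2$.

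Let $\bar w=\sum_{k>N-J}w_k$. Since $w_{N+1}=0$, the Cauchy--Schwarz inequality gives $\bar w\le J^2\sum_{k>N-J}(\sqrt{w_k}-\sqrt{w_{k-1}})^2$. Thus
\begin{equation}
\D\ge\frac{1}{4\kappa N}+\frac{\bar w}{2J^2}+2c_1(1-\bar w)N^{-4/3}-O(N^{-2}).
\end{equation}
It follows that $4\kappa NV_N^{(1)}\ge1+c_2N^{-1/3}$ for some $c_2>0$. In particular, for every fixed loss, $V_N<V_N^{(1)}$ for all large $N$.

\section{Results and Discussion}
\label{discussion}

Equation~(\ref{main}) identifies what feedback can do against loss. A single pass fixes the distribution of the photon number in advance, whereas an adaptive strategy lets it depend on the losses. For a completely unknown phase, no other use of entanglement or quantum control adds anything. The final measurement can always be taken to be the canonical one, conditioned on the number of lost photons.

The gain depends on the regime. For small $NL$ and large $N$, the relative penalty for loss drops from first order in $NL$ to fourth order, and four is the best possible exponent. We have not determined the best coefficient of $\gamma^4$. For fixed loss, the leading term $1/(4\kappa N)$ of Ref.~\cite{kdd} holds for all adaptive strategies. The relative correction drops from at least order $N^{-1/3}$ to $\sqrt{\kappa\ln N/N}$, and by Eq.~(\ref{mean}) to $O(1/\bar N)$ if only the mean photon number is bounded.

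Our strategies assume an ideal memory and coherent control, and they spend time in order to save photons. By Eq.~(\ref{reach}), the choice $T=N^3$ changes the variance by only $O(N^{-4})$, so $O(N^4)$ rounds suffice for Eqs.~(\ref{weak}) and~(\ref{large}). The lower bounds hold for any number of rounds, including $N$ rounds with at most one photon each. We do not know whether they can be reached with so few rounds.

\end{document}
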